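# A Second-Moment Proof for Finite Length Caching-Aided Coded Multicasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server broadcasts to $K$ users, each of whom has independently cached $M$ files' worth of packets from a library of $N$ files. Shanmugam, Ji, Tulino, Llorca and Dimakis proved that their pull-down delivery scheme has average rate at most $\frac43\frac{K}{g+1}(1+o(1))$, and that user grouping brings the required number of packets per file down to roughly $(N/M)^g$. We give a short proof for the same algorithms over the whole range of parameters. It uses a mean, a variance and the Cauchy–Schwarz inequality, and needs no balls-and-bins theorem, Chernoff bound, conditioning or union bound. One further line replaces $4/3$ by $1$. We also give short proofs of the accompanying lower bounds on the file size, in stronger form.

## I. Introduction

Caches on user devices can relieve a wireless link even when they do not hold what their owners request. If two users each hold a packet that the other wants, one XOR serves both. Coded caching fills the caches in advance so that every demand pattern offers many such opportunities. The price is that each file must be cut into many packets. This paper concerns the number of packets $F$ that is needed when the caches are filled at random, without coordination.

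### A. Related Work

Maddah-Ali and Niesen introduced coded caching with a coordinated placement [2]. They then showed that independent random placement achieves a rate of at most $N/M-1$ file transmissions as $F\to\infty$ [3].

The finite length analysis is due to Shanmugam et al. [1]. They showed that the delivery scheme of [3] gains at most a factor of $2$ unless $F$ is exponential in $KM/N$, and they bounded $F$ from below for every clique cover scheme. Their main achievability result [1, Theorems 7 and 8] nearly meets this bound by means of a new placement, a pull-down phase and user grouping.

Their proof splits each file into layers and controls the rarely cached packets by the Chernoff and Markov inequalities. It then conditions on the resulting event and applies the balls-and-bins theorem of Raab and Steger [4], with union bounds over files, users and layers. We know of no other proof of this theorem.

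Later work changes the scheme. In [5] and [6], users draw their caches from a list taken from a centralized scheme. Other delivery algorithms are evaluated numerically in [7] and by differential equations in [8]. The closest in method is Jin et al. [5], who apply a mean–variance bound on order statistics to the numbers of users that draw the same cache. Such bounds are classical [9], [10], and we prove the case that we use.

### B. Our Contribution

All the algorithms below come from [1] and [3]. Our contribution is their analysis.

1. We prove one non-asymptotic inequality for the pull-down scheme (Theorem 3). The main theorem of [1] follows by substitution (Corollary 1). The rate is a sum of maxima, each over at most $g+1$ queues, so a long queue affects only one term. It is therefore enough to bound variances, where [1] bounds all queue lengths simultaneously with high probability.
2. The same inequality improves the constant $4/3$ to $1$ (Corollary 2). With user grouping, it removes the logarithmic factors and one factor $\lceil N/M\rceil$ from the file size (Theorem 4).
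3. We strengthen the lower bounds [1, Theorems 4–6] by following a single requested packet (Theorems 1 and 2).

Section II defines the algorithms. Section III contains the lower bounds. Section IV contains the main proof, which does not depend on Section III. We neither use nor revisit the concentration results of [1].

## II. Definitions and Algorithms

Let $0<M\le N$ and $q=\lceil N/M\rceil$. Logarithms are natural. Each file has $F$ packets, and user $k\in[1:K]$ asks for file $d_k$. The *cache set* $S_{n,f}$ is the set of users who store packet $f$ of file $n$. A *request* is a pair $(k,f)$, standing for user $k$'s need for packet $f$ of file $d_k$. It is *missing* if $k\notin S_{d_k,f}$. The *rate* $R$ is the number of transmitted packets divided by $F$. Expectations are over both placement and delivery, with the demands fixed.

**Definition 1.** A set of requests is a *clique* if the user of each request stores the packets of all the others. A *clique cover scheme* covers the missing requests by cliques and sends one XOR per clique.

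Note that the missing requests in a clique belong to different users.

### A. Placement and Delivery Schemes

The placement of [3] stores a uniformly random set of $MF/N$ packets of every file in every cache. The placement of [1] is as follows.

> **Algorithm 1: NewPlacement** [1, Algorithm 3]. Let $F$ be a multiple of $q$, and cut each file into blocks of $q$ packets. Every user stores one uniformly random packet from every block. All these choices are independent.

Each cache holds $NF/q\le MF$ packets. A given packet is stored by each user independently with probability $1/q$, so the size of its cache set is distributed as
$$L\sim \mathrm{Bi}(K,1/q).$$

> **Algorithm 2: ModifiedDelivery** [1, Algorithm 5], with target $g$.
>
> *Pull-down.* Give each packet of a requested file a *label*. If its cache set has at most $g$ elements, the label is that set. Otherwise it is a uniformly random $g$-subset of the cache set, chosen independently for different packets.
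>
> *Transmission.* For $k\in\mathcal S\subseteq[1:K]$, let the *queue* $V_{k,\mathcal S-k}$ list the packets of file $d_k$ with label $\mathcal S-k$. For each $\mathcal S$, repeatedly take one packet from each of its nonempty queues and send their XOR, until these queues are empty.

A label is always a subset of the cache set. Hence user $k\in\mathcal S$ stores every packet in the other queues of $\mathcal S$ and can decode its own queue. A packet of $d_k$ that lies in no queue of user $k$ has $k$ in its label, so user $k$ already stores it. Each of the $KF$ requests lies in at most one queue. Visiting only the nonempty queues therefore takes polynomial time. The rate is
$$
R^{md}=\frac1F\sum_{\mathcal S\ne\emptyset}\ \max_{k\in\mathcal S}|V_{k,\mathcal S-k}|. \tag{1}
$$

Without the pull-down, every label equals the cache set. This is the delivery scheme of [3], whose rate we denote by $R^{nd}$.

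## III. File Size Requirements under Independent Placements

**Definition 2.** A placement is *independent with density $p$* if, for every choice of one packet from each file, the events "user $k$ stores the packet chosen from file $n$" are mutually independent over all $(k,n)$ and have probability $p$.

This is the independence used in the proof of [1, Theorem 6]. It holds for the placement of [3] with $p=M/N$, and for Algorithm 1 with $p=1/q$. Throughout this section the placement is independent with density $0<p\le M/N<1$, and the demands are distinct.

### A. Requirements for Delivery without Pull-Down

**Theorem 1.** Let $t=Kp$. If $F\le\frac{1-p}{2t}\exp\big(2t(1-p)(1-\frac1K)\big)$, then $\mathbb E[R^{nd}]\ge\frac34K(1-p)$.

*Proof.* Put $x=2p(1-p)\le\frac12$, so that the exponent above equals $x(K-1)$. For a request $(k,f)$ to share a transmission with $(j,f')$, each of the users $k,j$ must store the other's packet but not its own. Each remaining user must store both packets or neither. This has probability
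$$p^2(1-p)^2(1-x)^{K-2}\le 2p^2(1-p)^2e^{-x(K-1)}.$$
Sum over the fewer than $KF$ choices of $(j,f')$ and use the bound on $F$. The probability that $(k,f)$ shares a transmission is then at most $p(1-p)^3\le\frac14(1-p)$. The request is missing with probability $1-p$, so it is sent alone with probability at least $\frac34(1-p)$. Summing over the $KF$ requests proves the claim. ∎

**Remark:** Theorems 4 and 5 of [1] are the cases $p=1/q$ and $p=M/N$, with the weaker conclusion $\frac12K(1-M/N)$.

### B. Requirements for any Clique Cover Delivery Scheme

**Theorem 2.** For every clique cover scheme and every integer $g\ge1$,
$$
\mathbb E[R]\ \ge\ \frac{K(1-p)}{g}\,(1-\pi),\qquad \pi=\frac{(KFp^{g+1})^g}{g!}. \tag{2}
$$
In particular, if $\mathbb E[R]\le\frac{K(1-M/N)}{\frac43\gamma}$ for a real $\gamma>2$, then $F\ge\frac{\gamma}{2eK}(N/M)^{\gamma}$.

*Proof.* Fix a request. There are at most $(KF)^g/g!$ ways to add $g$ requests of distinct other users. For each of them, the fixed request is missing and the $g+1$ requests form a clique with probability $(1-p)p^{g(g+1)}$. So with probability at least $(1-p)(1-\pi)$, the fixed request is missing and lies in no clique of $g+1$ missing requests. One transmission serves at most $g$ requests of this kind, which gives (2).

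For the second claim take $g=\lfloor\gamma\rfloor\ge2$. Then (2) forces $\pi\ge\frac14$. Since $g!\ge((g+1)/e)^g$ and $4^{-1/g}\ge\frac12$, we get $KFp^{g+1}\ge\frac{g+1}{2e}$. Now use $g+1\ge\gamma$ and $1/p\ge N/M$. ∎

**Note:** This improves [1, Theorem 6] by a factor $N/M$. The idea of counting cliques comes from that proof; here we count only those through a fixed request. Charging each packet its share of a transmission also appears in [11].

## IV. Efficient Achievable Schemes

### A. Randomized Delivery with Pull-Down

**Theorem 3.** Let $2\le g\le K/3$ be an integer, and put $\delta=2\sqrt{(g+1)\binom Kg/F}$. Under Algorithms 1 and 2, for every demand pattern,
$$
\mathbb E[R^{md}]\ \le\ (1+\delta)\frac{K}{g+1}+q\Pr(L\le g). \tag{3}
$$

*Proof.* Labels have at most $g$ elements, so only sets with $1\le|\mathcal S|\le g+1$ contribute to (1). All sums below are over these sets. Let $B$ be their number.

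*One set $\mathcal S$.* The distribution of a label is the same for every packet and is invariant under permutations of the users. So the queues of $\mathcal S$ have a common mean length $m_{\mathcal S}$.

Suppose $|\mathcal S|\ge2$ and pick $j\in\mathcal S-k$. User $j$ stores every packet in $V_{k,\mathcal S-k}$, but stores only one packet from each block. Thus $|V_{k,\mathcal S-k}|$ is a sum of independent $0/1$ variables, one per block, and its variance is at most $m_{\mathcal S}$. By Jensen's inequality,
$$
\mathbb E\max_{k\in\mathcal S}|V_{k,\mathcal S-k}|
\ \le\ m_{\mathcal S}+\mathbb E\sqrt{\sum_{k\in\mathcal S}\big(|V_{k,\mathcal S-k}|-m_{\mathcal S}\big)^2}
\ \le\ m_{\mathcal S}+\sqrt{|\mathcal S|\,m_{\mathcal S}}. \tag{4}
$$
The final bound also holds when $|\mathcal S|=1$, since the left side is then $m_{\mathcal S}$.

*The sum of the square roots.* We have
$$
\sum_{\mathcal S}\sqrt{|\mathcal S|\,m_{\mathcal S}}
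\ \overset{(a)}{\le}\ \sqrt{B\sum_{\mathcal S}|\mathcal S|\,m_{\mathcal S}}
\ \overset{(b)}{\le}\ \sqrt{BKF}
\ \overset{(c)}{\le}\ \delta\,\frac{KF}{g+1}. \tag{5}
$$
The justifications are as follows.

(a) This is the Cauchy–Schwarz inequality.

(b) The inner sum is the expected total length of all queues, and there are only $KF$ requests.

(c) For $s\le g$ we have $\binom Ks/\binom K{s+1}=\frac{s+1}{K-s}\le\frac{g+1}{2g}\le\frac34$. Hence $B\le4\binom K{g+1}\le\frac{4K}{g+1}\binom Kg$.

*The sum of the means.* If $|\mathcal S|=g+1$, then $m_{\mathcal S}\le F/\binom Kg$, because all labels of size $g$ are equally likely. If $|\mathcal S|\le g$, a packet has label $\mathcal S-k$ exactly when its cache set is $\mathcal S-k$. This is $q-1$ times as likely as its cache set being $\mathcal S$. Therefore
$$
\frac1F\sum_{\mathcal S}m_{\mathcal S}\ \le\ \frac{\binom K{g+1}}{\binom Kg}+(q-1)\Pr(L\le g)\ \le\ \frac K{g+1}+q\Pr(L\le g). \tag{6}
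$$

Substituting (4), (5) and (6) into (1) gives (3). ∎

**Remark:** The proof never uses independence between different queues, so repeated demands need no separate treatment.

The main theorem of [1] now follows from the trivial bound $\Pr(L\le g)\le1$.

**Corollary 1** ([1, Theorem 7]). Let $2\le g\le\frac K{3q}$ and $q\le\frac{K}{\frac{27}4\log K}$. Fix any $c>0$, and let $F\ge c\,q\binom Kg\log^2\binom Kg$. Then, as $K\to\infty$, uniformly in the other parameters and the demands,
$$\mathbb E[R^{md}]\le\frac43\,\frac K{g+1}\,(1+o(1)).$$

*Proof.* Put $t=K/q$. Then $t\ge3g$ and $t\ge\frac{27}{4}\log K\to\infty$, and so
$$q=\frac{K}{g+1}\cdot\frac{g+1}{t}\le\frac K{g+1}\Big(\frac13+\frac1t\Big).$$
Also $\binom Kg\ge(K/g)^g\ge3^g$ and $\binom Kg\ge K$, so $\log^2\binom Kg\ge g\log K$. Hence $\delta^2\le8/(c\log K)\to0$. Now apply (3). ∎

Keeping the probability in (3) gives more.

**Corollary 2.** Let $g\ge2$ and $t=K/q\ge3g$. For every demand pattern,
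$$
\mathbb E[R^{md}]\le\frac K{g+1}\Big(1+\delta+\frac9{8t}\Big). \tag{7}
$$
Thus Corollary 1 holds with $1$ in place of $\frac43$. Moreover, if $F\ge200(g+1)\binom Kg$, then $\mathbb E[R^{md}]\le\frac43\frac K{g+1}$ with no asymptotic term.

*Proof.* The variable $L$ has mean $t$ and variance at most $t$. Chebyshev's inequality gives $\Pr(L\le g)\le t/(2t/3)^2=\frac9{4t}$. Since $q\le\frac K{3g}\le\frac K{2(g+1)}$, (7) follows from (3). For the last claim, $t\ge6$ and $\frac2{\sqrt{200}}+\frac3{16}<\frac13$. ∎

### B. User Grouping: Meeting the Lower Bound

As in [1], we now partition the users into groups and run Algorithm 2 in each group separately, with cache sets restricted to that group. The placement is unchanged.

**Theorem 4.** Let $g\ge2$, and let every group have between $3gq$ and $K'$ users. If $F\ge200(g+1)\binom{K'}g$, then for every demand pattern the expected total rate is at most $\frac43\frac K{g+1}$. In particular, $F=O\big(g(3eq)^g\big)$ suffices when $3gq$ divides $K$, and $F=O\big(g(6eq)^g\big)$ suffices for every $K\ge3gq$.

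*Proof.* Apply Corollary 2 to each group and add the rates. For the last two claims take $K'=3gq$ and $K'=6gq$ respectively, and use $\binom{K'}g\le(eK'/g)^g$. ∎

**Remark:** This contains [1, Theorem 8], which uses groups of size $K'=3gq\log(N/M)$ and file size $F=O\big(q\binom{K'}g\log^2\binom{K'}g\big)$. Its hypotheses $q\ge e$ and $7\le g\le\frac{(N/M)^2}{3\log(N/M)}$ force $N/M>e$, so $K'\ge3gq$. Since $\log^2\binom{K'}g\ge g^2\ge g+1$, a file size of that order meets our condition.

**Note:** The exponent $g$ is exact in the following sense. Fix $g\ge2$, let $N/M=q$ be a large integer, and let $K=3gq\le N$. Consider the target rate $K(1-1/q)/(g+\frac12)$. Since $\frac3{8g}<\frac1{2g+1}$, (7) attains it with $F=O_g(q^g)$. Conversely, suppose that a clique cover scheme attains it for distinct demands under an independent placement of density $1/q$. Then (2) gives $\pi\ge\frac1{2g+1}$, and hence $F=\Omega_g(q^g)$.

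## V. Conclusion

The rate of the pull-down scheme is a sum of mean queue lengths plus a loss caused by unequal queues. Each queue has variance at most its mean, so the Cauchy–Schwarz inequality bounds the entire loss at once. This proves the achievability theorem of [1] with a better constant and a smaller file size. For fixed $g$ and $K=3gN/M$, that file size is optimal up to a constant factor among independent placements with clique cover delivery. The best dependence of this factor on $g$ is not determined here.
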